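\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\RVE}{{\operatorname{RVE}}}
\allowdisplaybreaks[2]

\begin{document}

\title[Concentration under finite range of dependence]{Sharp concentration and normal approximation for random fields with finite range of dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine to what extent a random field on $\Z^d$ with finite range of dependence may be treated like a field of independent variables. Bounds on the mixed differences of a functional up to order $k$ imply Gaussian concentration and, for $k\geq2$, a quantitative central limit theorem as soon as $k>d/2$. The threshold $d/2$ is optimal. In particular, McDiarmid's inequality fails by a power of the volume for $d\geq3$, and a second-order criterion of Chatterjee's type is valid precisely for $d\leq 3$. Differences of sufficiently high order yield the optimal rate of normal approximation, without logarithmic factors. For $d\geq 2$, finite range of dependence implies no spectral gap inequality, not even a multiscale one. Finally, we show that the optimal tail exponent for the radius of a finitary coding by independent variables is $1$, and that for $d\geq 2$ there are finite-valued fields all of whose codings have infinite expected volume.
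\end{abstract}

\maketitle

\section{Introduction}

The inequalities of Efron--Stein \cite{EfronStein} and McDiarmid \cite{McDiarmid} bound the fluctuations of a function of independent random variables by the effect of changing one variable. Chatterjee's version of Stein's method \cite{Chatterjee,Chatterjee2} bounds its distance to a Gaussian by the effect of changing two. These tools require nothing of the function except estimates on its sensitivity.

For random fields with finite range of dependence, the theory has mainly concerned sums. Concentration for sums of local terms is due to Janson \cite{Janson}, and their normal approximation is classical \cite{ChenGoldsteinShao}. Fischer \cite{Fischer} treated sums of terms with many different ranges, and named the absence of a hidden product structure as the reason why Chatterjee's method was not available. It is indeed known that a field of finite range need not be a local function of independent variables \cite{BurtonGouletMeester,HolroydLiggett}. On the other hand, Spinka \cite{Spinka} proved that in the stationary case it is always such a function with a \emph{random} radius, leaving open how light the tail of this radius can be. For general functions with bounded differences, Paulin \cite{Paulin} showed that a weaker notion of local dependence does not imply concentration. Zhang, Liu, Wang, and Wang \cite{ZhangEtAl} obtained bounds that have the right order on trees, but allow fluctuations of order $L^{3/2}$ on the $L\times L$ grid.

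In the present work we show that the missing product structure is a real obstruction, and we find its exact cost. A function of $L^d$ sites with bounded differences can have fluctuations of order $L^{d-1}$ rather than $L^{d/2}$. Each further order of differences under control gains one factor of $L$, and no more, until the central limit scaling is reached. From then on, concentration and normal approximation hold as in the independent case. We also identify the graphs on which a law of large numbers for functions with bounded differences survives, and the optimal tail exponent in Spinka's theorem.

For the upper bounds, we erase the field on a randomly shifted grid of mesh $\ell$, which leaves independent cells. Inclusion--exclusion over $k$ independent grids reduces the error to $\ell^{-k}$ per site, and this is iterated over all scales. For the lower bounds, we hide a global random variable in the field in such a way that it can be read off robustly, but never from two separated regions at once. The construction uses secret sharing \cite{Shamir}, in its formulation by linear codes \cite{Massey}.

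\subsection{Product structure in stochastic homogenization}

Quantitative stochastic homogenization has been developed under two kinds of assumptions on the coefficient field. One approach starts from a spectral gap inequality \cite{GloriaOtto} or its multiscale versions \cite{DuerinckxGloria}, and describes fluctuations by Chatterjee's method \cite{GloriaNolen}. The other assumes only finite range of dependence and proceeds by induction on scales \cite{AKM,GloriaOttoNew}; in this setting, quantitative normal approximation of the effective conductivity is due to Fischer \cite{Fischer,FischerRVE}.

Corollary~\ref{CorFailure} below shows that the second setting cannot be reduced to the first. Theorems~\ref{ThmConcentration} and~\ref{ThmNormal} provide the calculus that is available instead. As an illustration, we deduce a nearly optimal normal approximation of the effective conductivity at small contrast which needs neither stationarity nor any homogenization theory.

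{\bf Notation.}
We write $[L]=\{1,\ldots,L\}$ and measure distances in $\Z^d$ in the maximum norm; connectedness refers to steps of length one. A \emph{box} $Q$ is a product of $d$ finite intervals of $\Z$, its \emph{size} is the largest cardinality of these intervals, and $Q^+$ is the set of sites at distance at most one from $Q$. By $\F_2$ and $\F_3$ we denote the fields with two and three elements. The centered Gaussian with variance $\sigma^2$ is $\mathcal N_{\sigma^2}$, and $\mathcal W_1$ is the $1$-Wasserstein distance. Unless stated otherwise, $C,c>0$ depend only on $d$, $k$, and, where it appears, $\varepsilon$.

\section{Main Results}

We consider random fields $a=(a_x)_{x\in\Z^d}$ with values in a standard Borel space, subject to the following assumption.
\begin{itemize}
\item[(A)] The restrictions $a|_U$ and $a|_V$ are independent whenever $U,V\subset\Z^d$ have distance greater than $1$.
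\end{itemize}
Any other finite range reduces to (A) by grouping sites. Stationarity is not assumed unless stated. A \emph{local function} is a bounded measurable function of finitely many sites.

\begin{definition}
\label{DefNorms}
Fix a point $o$ of the state space. For $U\subset\Z^d$, let $\pi_UF$ be the function $F$ evaluated after replacing $a_x$ by $o$ for all $x\in U$. Set $\delta_U:=1-\pi_U$ and $D_x:=\delta_{\{x\}}$. For $k\geq1$ and $1\leq p\leq\infty$, define
\begin{align}
\label{Defck}
c_k(x;F):=\sum_{x_2,\ldots,x_k\in\Z^d}\|D_xD_{x_2}\cdots D_{x_k}F\|_\infty,
\qquad
\|F\|_{k,p}:=\|c_k(\cdot\,;F)\|_{\ell^p(\Z^d)}.
\end{align}
\end{definition}

Since $D_xD_x=D_x$, these quantities increase with $k$. A different choice of $o$ changes them by a factor of at most $2^k$. The condition $\|F\|_{1,\infty}\leq1$ is the usual condition of bounded differences. For $k\geq 2$, the condition $\|F\|_{k,\infty}\leq 1$ asks for summability of the mixed differences, but not for any spatial decay.

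Our first main result is a concentration inequality.

\begin{theorem}
\label{ThmConcentration}
Let $a$ satisfy \textup{(A)}, let $k\geq1$ and $L\geq2$, and let $F$ be a local function of $a|_{[L]^d}$. Then for all $t\in\mathbb R$
\begin{align*}
\E\big[\exp\big(t(F-\E F)\big)\big]\leq\exp\big(C\rho^2\|F\|_{k,2}^2\,t^2\big),
\qquad
\rho:=\begin{cases}1&\text{if }k>d/2,\\ L^\varepsilon&\text{if }k=d/2,\\ L^{d/2-k}&\text{if }k<d/2,\end{cases}
\end{align*}
where $\varepsilon>0$ is arbitrary. For $d=2$ and $k=1$ one may take $\rho=\log L$.

The resulting bound $\Var F\leq C\rho^2\|F\|^2_{k,2}$ remains true if the supremum norm in \eqref{Defck} is replaced by $\|G\|_*:=\sup_{\tilde a}\E[G(\tilde a)^2]^{1/2}$. Here $\tilde a$ ranges over the fields obtained by partitioning $\Z^d$ into finitely many sets and filling each with either $o$ or an independent copy of $a$.
\end{theorem}

For $k>d/2$, these are McDiarmid's inequality and the Efron--Stein inequality with $c_k$ in place of $c_1$. The same threshold governs normal approximation.

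\begin{theorem}
\label{ThmNormal}
Let $a$ satisfy \textup{(A)} and let $F$ be a local function of $a|_{[L]^d}$.
\begin{itemize}
\item[a)] If $k\geq2$, $k>d/2$, and $\|F\|_{k,\infty}\leq1$, then with $\alpha:=\frac1{20}(1-\frac d{2k})$
\begin{align*}
\mathcal W_1(F-\E F,\mathcal N_{\Var F})\leq CL^{d/2-\alpha}.
\end{align*}
\item[b)] For $k=3d+2$ we have
\begin{align*}
\mathcal W_1(F-\E F,\mathcal N_{\Var F})\leq C\,\frac{\|F\|_{k,1}\|F\|_{k,\infty}^2}{\Var F}.
\end{align*}
\end{itemize}
\end{theorem}

If $\|F\|_{k,\infty}\leq1$ and $\Var F\geq cL^d$, then b) gives the relative error $L^{-d/2}$, which is optimal already for sums of independent signs. In contrast to \cite{Fischer}, no decomposition of $F$ into local terms is required and no logarithm is lost; on the other hand, our hypothesis is a deterministic one. We have not tried to optimize $\alpha$ or the order $3d+2$.

Both theorems extend to fields of range $1$ on the torus $(\Z/L\Z)^d$. Indeed, the map $x\mapsto(\operatorname{dist}(x_i,L\Z))_{i\leq d}$ is $1$-Lipschitz and has fibers of at most $2^d$ points, so that merging each fiber into one site gives a field on a box which satisfies (A).

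\begin{corollary}
\label{CorRVE}
For each $\varepsilon>0$ there is $\lambda=\lambda(d,\varepsilon)>0$ with the following property. Let $a$ be any field of symmetric matrices on $(\Z/L\Z)^d$ with range of dependence $1$ and $|a_x-\Id|\leq\lambda$. For a unit vector $e$, the effective conductivity $a^\RVE:=L^{-d}\min_\phi\sum_x(e+\nabla\phi)\cdot a_x(e+\nabla\phi)$, with $\nabla$ the discrete gradient, satisfies
\begin{align*}
\mathcal W_1\big(a^\RVE-\E a^\RVE,\mathcal N_{\Var a^\RVE}\big)\leq \frac{CL^{-2d+\varepsilon}}{\Var a^\RVE}.
\end{align*}
\end{corollary}

Our next result shows that the threshold $d/2$ and the powers of $L$ in Theorem~\ref{ThmConcentration} cannot be improved.

\begin{theorem}
\label{ThmExample}
Let $d\geq2$. There is a field with $3^d$ values, and also a stationary field with values in $[1,2]$, which satisfies \textup{(A)} and has the following property. For every large $L$ there is a $[0,1]$-valued function $f_L$ of the sites in a box of size $L$ such that
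\begin{itemize}
\item[i)] $\Prob[f_L=1]=\frac13$ and $\Prob[f_L=0]=\frac23$;
\item[ii)] $\|f_L\|_{k,\infty}\leq C(d,k)L^{k-d}$ for all $k\geq1$;
\item[iii)] almost surely, no modification of $a$ within a box of size at most $c(d)L$ changes the value of $f_L$.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{CorFailure}
Let $d\geq2$.
\begin{itemize}
\item[a)] For $k<d/2$, the factor $L^{d/2-k}$ in Theorem~\ref{ThmConcentration} is optimal. In particular, for $d\geq3$ the largest possible standard deviation of a function of $a|_{[L]^d}$ with bounded differences is of order $L^{d-1}$.
\item[b)] For $k\leq d/2$, there are a field satisfying \textup{(A)} and functions $F_L$ on boxes of size $L$ with $\|F_L\|_{k,\infty}\leq1$ such that $L^{-d/2}(F_L-\E F_L)$ has a non-Gaussian limit in law.
\item[c)] For the stationary field of Theorem~\ref{ThmExample} there is no summable weight $w\geq0$ such that all local functions satisfy
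\begin{align}
\label{MSG}
\Var F\leq\sum_{\ell\geq1}w(\ell)\,\ell^{-d}\sum_{x\in\Z^d}\E\big[(\osc_{x+[\ell]^d}F)^2\big].
\end{align}
Here $\osc_UF$ is the oscillation of $F$ under all modifications of $a|_U$.
\end{itemize}
\end{corollary}

Inequality \eqref{MSG} is the multiscale spectral gap inequality of \cite{DuerinckxGloria}; the usual one corresponds to finitely supported $w$. By b) and Theorem~\ref{ThmNormal}a, second differences control normal approximation if and only if $d\leq3$. We do not know whether Theorem~\ref{ThmConcentration} holds with $\rho=1$ for $k=d/2$.

The exponent $d-1$ has a geometric meaning. Let $\mathcal G$ be a finite graph with $n$ vertices, and let $\tau(\mathcal G)$ be its treewidth plus one. Consider all fields on $\mathcal G$ whose restrictions to disjoint, non-adjacent sets are independent, and all functions which change by at most $1$ when one variable is changed. Let $\sigma(\mathcal G)$ be the supremum of the resulting standard deviations.

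\begin{theorem}
\label{ThmGraphs}
We have $\frac12\tau(\mathcal G)\leq\sigma(\mathcal G)\leq5\sqrt{n\,\tau(\mathcal G)}$. In particular, along a sequence of graphs, $\sigma=o(n)$ if and only if the treewidth is $o(n)$.
\end{theorem}

On $3$-regular expanders there is thus no concentration at all, although for sums a bound on the degree suffices \cite{Janson}.

Finally, we turn to the product structure itself. A \emph{coding} of a stationary field $a$ is a realization of $a$ as a translation-equivariant function of an i.i.d.\ field $\zeta$. A \emph{coding radius} is a random variable $R$ such that, for each $r\in\mathbb N$, both the event $\{R\leq r\}$ and the value of $a_0$ on this event are determined by $\zeta|_{[-r,r]^d}$.

\begin{theorem}
\label{ThmCoding}
Let $d\geq1$.
\begin{itemize}
\item[a)] For each $\varepsilon>0$, every stationary field satisfying \textup{(A)} has a coding with $\Prob[R>r]\leq Cr^{-1+\varepsilon}$ for all $r\geq1$.
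\item[b)] There is a stationary real-valued field satisfying \textup{(A)} for which every coding radius obeys $\Prob[R>r]\geq cr^{-1}$ for all $r\geq1$.
\item[c)] For $d\geq2$, there is a stationary field with $32$ values satisfying \textup{(A)} for which every coding radius obeys $\Prob[R>r]\geq cr^{-2}$ for all $r\geq1$. In particular, $\E[R^d]=\infty$.
\end{itemize}
\end{theorem}

Part a) follows the sampling scheme of \cite{Spinka} with a quantitative choice of cells. Part b) rests on the nonlocal correlations of Popescu and Rohrlich \cite{PopescuRohrlich}; related correlations were used in \cite{LeGall} to separate quantum from classical distributed algorithms. Part c) uses that random functions are two-source extractors \cite{ChorGoldreich}.

\section{An Abstract Multilevel Estimate}

Theorems~\ref{ThmConcentration} and~\ref{ThmNormal} will both follow from one estimate. For finite $U$, let $\E_UG$ denote the average of $G$ over $a|_U$ with respect to the marginal law of $a|_U$, the other variables being frozen. We call a seminorm $\|\cdot\|$ on local functions \emph{admissible} if all $\pi_U$ and $\E_U$ are contractions for it. In this section, $c_k$ is defined by \eqref{Defck} with an admissible seminorm in place of $\|\cdot\|_\infty$.

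The operators $\pi_U$ commute. Erasing the sites of each $U_i$ one at a time gives
\begin{align}
\label{Telescope}
\|\delta_{U_1}\cdots\delta_{U_j}G\|\leq\sum_{x_1\in U_1,\ldots,x_j\in U_j}\|D_{x_1}\cdots D_{x_j}G\|.
\end{align}
For $T\in\{\pi_U,\E_U\}$ we have $D_xT=0$ if $x\in U$ and $D_xT=TD_x$ otherwise. Hence
\begin{align}
\label{Monotone}
c_k(x;\pi_UG)\leq c_k(x;G),\qquad c_k(x;\E_UG)\leq c_k(x;G).
\end{align}

A \emph{grid} of mesh $\ell$ in a box $Q$ is a set
\begin{align*}
\Gamma=\{x\in Q: x_i\equiv s_i \bmod \ell\text{ for some }i\}.
\end{align*}
A \emph{random grid} has uniformly distributed offset $s$, and we write $\mathbf E$ for the average over offsets. It contains a given site with probability at most $d/\ell$. The set $Q\setminus\Gamma$ consists of boxes $Q_1,\ldots,Q_m$ of size less than $\ell$, the \emph{cells}. By (A), the restrictions of $a$ to the cells and to the complement of $Q^+$ are jointly independent.

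Let $\mathcal X_Q$ be the space of local functions that do not depend on the sites of $Q^+\setminus Q$. If $G\in\mathcal X_Q$ does not depend on the sites of $\Gamma$, we have the martingale decomposition
\begin{align}
\label{Martingale}
G-\E_QG=\sum_{i=1}^m(G_i-\E_{Q_i}G_i),\qquad G_i:=\E_{Q_{i+1}}\cdots\E_{Q_m}G\in\mathcal X_{Q_i}.
\end{align}

\begin{proposition}
\label{PropAbstract}
Let $p\in\{1,2\}$ and $A\geq0$, and suppose that $\kappa:=A+d(1-\frac1p)>0$. For each box $Q$, let $\mu_Q$ be a seminorm on $\mathcal X_Q$ with the following properties:
\begin{itemize}
\item[(P1)] If $Q$ has size at most $\ell$, then $\mu_Q(G)\leq\ell^A\|G\|$. If $G$ does not depend on the sites of $Q$, then $\mu_Q(G)=0$.
\item[(P2)] In the situation of \eqref{Martingale}, $\mu_Q(G)^p\leq\sum_i\mu_{Q_i}(G_i)^p$.
\end{itemize}
Write $[G]_k:=\|c_k(\cdot\,;G)\|_{\ell^p(Q)}$. Then for $Q$ of size at most $L$ and $G\in\mathcal X_Q$, with constants that also depend on $A$,
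\begin{subequations}
\begin{align}
\label{Sub}
\mu_Q(G)&\leq CL^{\kappa-k}[G]_k&&\text{if }k<\kappa,\\
\label{Interpolated}
\mu_Q(G)&\leq CL^\varepsilon[G]_1^{1-\kappa/k}[G]_k^{\kappa/k}&&\text{if }k\geq\kappa,\\
\label{Super}
\mu_Q(G)&\leq C[G]_k&&\text{if }k>\kappa.
\end{align}
\end{subequations}
For $k=\kappa=1$, the factor $L^\varepsilon$ may be replaced by $1+\log L$.
\end{proposition}

\begin{proof}
{\bf Step 1: The recursion.}
For $\theta\in(0,1]$, let $S_\theta(\ell)$ be the best constant in the inequality $\mu_Q(G)\leq S\|c_1+\theta c_k\|_{\ell^p(Q)}$ over all boxes of size at most $\ell$ and all $G\in\mathcal X_Q$. By (P1), \eqref{Telescope}, and H\"older's inequality,
\begin{align}
\label{Trivial}
\mu_Q(G)=\mu_Q(\delta_QG)\leq\ell^A\sum_{x\in Q}c_1(x;G)\leq\ell^\kappa[G]_1,
\end{align}
so that $S_\theta(\ell)\leq\ell^\kappa$. By (P2) and \eqref{Monotone}, the constant $S_\theta(\ell)$ is also valid in a box of any size, provided that $G$ does not depend on the sites of some grid of mesh $\ell$.

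Let $K\in\mathbb N$, let $Q$ have size at most $K\ell$, and let $\Gamma_1,\ldots,\Gamma_k$ be independent random grids of mesh $\ell$ in $Q$. With $\Gamma_I:=\bigcup_{i\in I}\Gamma_i$, we have
\begin{align*}
G=\delta_{\Gamma_1}\cdots\delta_{\Gamma_k}G-\sum_{\emptyset\neq I\subset[k]}(-1)^{|I|}\pi_{\Gamma_I}G.
\end{align*}
The preceding remark and \eqref{Monotone} apply to each of the $2^k-1$ terms in the sum. For the first term, (P1) and \eqref{Telescope} give
\begin{align*}
\mathbf E\,\mu_Q(\delta_{\Gamma_1}\cdots\delta_{\Gamma_k}G)\leq(K\ell)^A(d/\ell)^k\sum_{x\in Q}c_k(x;G)\leq(K\ell)^\kappa(d/\ell)^k[G]_k.
\end{align*}
Therefore
\begin{align}
\label{Recursion}
S_\theta(K\ell)\leq(2^k-1)S_\theta(\ell)+d^kK^\kappa\theta^{-1}\ell^{\kappa-k}.
\end{align}

{\bf Step 2: Proof of \eqref{Sub} and \eqref{Interpolated}.}
For $k<\kappa$, take $\theta=1$ and $K$ with $K^{\kappa-k}\geq2^{k+1}$. Iterating \eqref{Recursion} gives $S_1(K^n)\leq CK^{n(\kappa-k)}$, which is \eqref{Sub}.

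For $k\geq\kappa$, take $K$ with $K^\varepsilon\geq2^k$, any $\ell_0\in\mathbb N$, and $\theta=\ell_0^{-k}$. For $\ell\geq\ell_0$ the last term in \eqref{Recursion} is at most $C\ell_0^\kappa$. Thus $S_\theta(K^n\ell_0)\leq C2^{kn}\ell_0^\kappa$, and
\begin{align*}
\mu_Q(G)\leq CL^\varepsilon\big(\ell_0^\kappa[G]_1+\ell_0^{\kappa-k}[G]_k\big).
\end{align*}
The choice $\ell_0=\lceil([G]_k/[G]_1)^{1/k}\rceil$ yields \eqref{Interpolated}; the case $[G]_1=0$ is covered by \eqref{Trivial}.

For $k=1$, the first factor in \eqref{Recursion} equals one. Taking $K=2$ and $\theta=1$, we obtain the logarithmic bound for $\kappa=1$, and \eqref{Super} for $\kappa<1$.

{\bf Step 3: Proof of \eqref{Super} for $k\geq2$.}
Let $\Gamma$ be a random grid of mesh $\ell$ in $Q$. By \eqref{Telescope},
\begin{align*}
c_1(x;\delta_\Gamma G)\leq\sum_{y\in\Gamma}\|D_xD_yG\|\leq c_2(x;G).
\end{align*}
The middle expression has average at most $(d/\ell)c_2(x;G)$. Together with \eqref{Monotone}, this shows
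\begin{align}
\label{OneGrid}
\mathbf E[\delta_\Gamma G]_1^p\leq\frac d\ell[G]_2^p,\qquad[\delta_\Gamma G]_k\leq2[G]_k.
\end{align}
Let $S(\ell)<\infty$ be the best constant in \eqref{Super} for boxes of size at most $\ell$. In a box of size at most $2\ell$, write $G=\pi_\Gamma G+\delta_\Gamma G$. We estimate the first term by (P2), and the second by \eqref{Interpolated} and \eqref{OneGrid}. This gives
\begin{align*}
S(2\ell)\leq S(\ell)+C\ell^{\varepsilon-(1-\kappa/k)/p}.
\end{align*}
For small $\varepsilon$ the exponent is negative, so $S$ is bounded.
\end{proof}

\section{Concentration and Normal Approximation under Finite Range of Dependence}

\begin{proof}[Proof of Theorem~\ref{ThmConcentration}]
The supremum norm is admissible. Let $\mu_Q(G)$ be the smallest $s\geq0$ such that
\begin{align*}
\E_Q\exp\big(t(G-\E_QG)\big)\leq\exp(s^2t^2/2)
\end{align*}
for all $t$ and all values of the frozen variables. This is a seminorm by H\"older's inequality. Property (P1) with $A=0$ is Hoeffding's lemma. Property (P2) with $p=2$ follows from \eqref{Martingale} by integrating over $Q_m,\ldots,Q_1$ in turn. Proposition~\ref{PropAbstract}, with $\kappa=d/2$ and $Q=[L]^d$, gives the first assertion.

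The seminorm $\|\cdot\|_*$ is also admissible, because filling $U$ with $o$ or with a further copy of $a$ preserves the class of fields $\tilde a$. Set $\mu_Q(G):=\frac12\E[(G-\E_QG)^2]^{1/2}$. Then (P1) holds with $A=0$, and (P2) holds with $p=2$ since the terms in \eqref{Martingale} are orthogonal. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmNormal}]
{\bf Step 1: Linear functionals.}
We say that $\Delta$ is \emph{centered in} $Q$ if $\Delta=G-\E_QG$ for some $G\in\mathcal X_Q$. By (A), such a $\Delta$ is orthogonal to every function that does not depend on the sites of $Q^+$. Hence, for every local $\Psi$,
\begin{align}
\label{Orthogonal}
\Cov[\Delta,\Psi]=\E[\Delta\,\delta_{Q^+}\Psi].
\end{align}
Let $\Lambda$ be a linear functional that vanishes on constants. Suppose that $|\Lambda(\Delta)|\leq M\ell^A\|\Delta\|$ whenever $\Delta$ is centered in a box of size at most $\ell$. Then $\mu_Q(G):=|\Lambda(G-\E_QG)|/(2M)$ satisfies (P1), and it satisfies (P2) with $p=1$ by \eqref{Martingale}. So \eqref{Super} shows that for all local $G$ and all integers $j>A>0$
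\begin{align}
\label{Linear}
|\Lambda(G)|\leq CM\sum_{x_1,\ldots,x_j}\|D_{x_1}\cdots D_{x_j}G\|.
\end{align}

By \eqref{Orthogonal} and \eqref{Telescope}, this applies to $\Lambda=\Cov[\,\cdot\,,\Psi]$ with the supremum norm, $A=d$, and $M=3^d\|\Psi\|_{1,\infty}$. We obtain the covariance inequality
\begin{align}
\label{Covariance}
|\Cov[H,\Psi]|\leq C\|H\|_{d+1,1}\|\Psi\|_{1,\infty}.
\end{align}

We shall also use the norms $\|G\|_{(j)}:=\|G\|_\infty+\|G\|_{j,1}$, which are admissible by \eqref{Monotone}. The rule $D_x(GH)=(D_xG)H+(\pi_xG)(D_xH)$ and \eqref{Telescope} give
\begin{align}
\label{Algebra}
\|GH\|_{(j)}\leq C(j)\|G\|_{(j)}\|H\|_{(j)},\qquad\|\delta_UG\|_{(j)}\leq2|U|\,\|G\|_{j+1,\infty}.
\end{align}

{\bf Step 2: Proof of b).}
By scaling we may assume $\|F\|_{k,\infty}\leq1$. For a function $g$ with $|g''|\leq1$, set
\begin{align*}
\Lambda(G):=\Cov[G,g(F)]-\Cov[G,F]\,\E[g'(F)].
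\end{align*}
By Stein's lemma \cite[Lemma~2.4]{ChenGoldsteinShao},
\begin{align}
\label{Stein}
\mathcal W_1(F-\E F,\mathcal N_{\Var F})\leq\frac2{\Var F}\sup_g|\Lambda(F)|.
\end{align}
Let $\Delta$ be centered in a box $Q$ of size at most $\ell$, and put $Z:=\delta_{Q^+}F$. By \eqref{Orthogonal}, we have $\Cov[\Delta,g(F)]=\E[\Delta(g(F)-g(F-Z))]$ and $\Cov[\Delta,F]=\E[\Delta Z]$. Taylor's formula therefore yields
\begin{align}
\label{Taylor}
|\Lambda(\Delta)|\leq\big|\Cov[\Delta Z,g'(F)]\big|+\tfrac12\|\Delta\|_\infty\|Z\|_\infty^2.
\end{align}
As $\|g'(F)\|_{1,\infty}\leq1$, the estimates \eqref{Covariance} and \eqref{Algebra} imply $|\Lambda(\Delta)|\leq C\ell^{2d}\|\Delta\|_{(d+1)}$. We now apply \eqref{Linear} with the norm $\|\cdot\|_{(d+1)}$, with $A=2d$, and with $j=2d+1$. This gives $|\Lambda(F)|\leq C\|F\|_{3d+2,1}$, and b) follows from \eqref{Stein}.

{\bf Step 3: Proof of a).}
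Let $\ell:=\lceil L^{1/8}\rceil$ and $\vartheta:=1-\frac d{2k}$. By \eqref{OneGrid}, there is a grid $\Gamma$ of mesh $\ell$ in $[L]^d$ with $\|\delta_\Gamma F\|_{1,2}^2\leq dL^d/\ell$ and $\|\delta_\Gamma F\|_{k,2}\leq2L^{d/2}$. Applying \eqref{Interpolated} to the first seminorm from the proof of Theorem~\ref{ThmConcentration}, we find
\begin{align}
\label{Remainder}
(\Var\delta_\Gamma F)^{1/2}\leq CL^{d/2+\varepsilon-\vartheta/16}.
\end{align}

The function $G:=\pi_\Gamma F$ depends only on the independent cells $Q_i$, and we treat it as in \cite{Chatterjee}. For any function $H$ of these cells, we have
\begin{align*}
\|H_i-\E_{Q_i}H_i\|_\infty\leq2\sum_{x\in Q_i}\|D_xH\|_\infty.
\end{align*}
So \eqref{Martingale} and \eqref{Orthogonal} give $|\Cov[H,\Psi]|\leq C\ell^d\|H\|_{1,1}\|\Psi\|_{1,\infty}$. Define $\Lambda$ with $G$ in place of $F$, and set $\Delta_i:=G_i-\E_{Q_i}G_i$ and $Z_i:=\delta_{Q_i^+}G$. Since $\|G\|_{2,\infty}\leq1$, we have $\|\Delta_i\|_{(1)}+\|Z_i\|_{(1)}\leq C\ell^d$ by \eqref{Algebra}. Hence \eqref{Taylor} gives $|\Lambda(\Delta_i)|\leq C\ell^{3d}$. There are at most $C(L/\ell)^d$ cells, so by \eqref{Stein} and the trivial bound
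\begin{align*}
\mathcal W_1(G-\E G,\mathcal N_{\Var G})\leq\min\Big\{\frac{CL^d\ell^{2d}}{\Var G},\,2(\Var G)^{1/2}\Big\}\leq CL^{5d/12}.
\end{align*}
Passing from $G$ to $F$, both in the random variable and in the variance of the Gaussian, costs at most twice the left-hand side of \eqref{Remainder}. Choosing $\varepsilon=\vartheta/80$ proves a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorRVE}]
Let $\mathcal K$ be the orthogonal projection onto discrete gradients. Put $b:=\Id-a$ and $M:=(1-\mathcal Kb)^{-1}\mathcal K$. The minimizer satisfies $P:=e+\nabla\phi=e+Mbe$.

Fix $\eta\in(0,1)$ and $p>d/\eta$. The projection $\mathcal K$ is a Calder\'on--Zygmund operator with constants independent of $L$. By the classical estimate for power weights \cite{SteinWeights}, it is bounded in the norm $\|(1+|\cdot-y|)^{d-\eta}u\|_{\ell^p}$, uniformly in $y$ and $L$. For small $\lambda$ the Neumann series for $M$ converges in this norm. Applying it to a point mass at $y$, we obtain, uniformly in $a$,
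\begin{align*}
|M(x,y)|\leq C(1+|x-y|)^{-d+\eta},\qquad|P(x)|\leq CL^\eta.
\end{align*}
Let $F:=L^da^\RVE$. The derivatives of $F$, $P$, and $M$ in a direction $h$ supported at $y$ are $P(y)\cdot hP(y)$, $-MhP$, and $-MhM$. So a derivative of $F$ of order $j$ is a sum of at most $C(j)$ terms of the form
\begin{align*}
\pm P(y_1)\cdot h_1M(y_1,y_2)h_2\cdots M(y_{j-1},y_j)h_jP(y_j).
\end{align*}
With $o=\Id$, mixed differences at distinct sites are integrals of such derivatives. Thus $\|F\|_{k,\infty}\leq CL^{(k+1)\eta}$. The claim follows from Theorem~\ref{ThmNormal}b for small $\eta$.
\end{proof}

\section{Proof of the Results on Optimality}

We shall use the following device twice. Suppose we are given countably many fields $a^n$ satisfying (A), each with finitely many values and constant outside a box $Q^n$. Let $a^{n,z}$, $z\in\Z^d$, be independent copies of $a^n$, independent also for different $n$, and set
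\begin{align}
\label{Stationarize}
a_x:=\big(a_y^{n,x-y}\big)_{n,\,y\in Q^n}.
\end{align}
This field is stationary and satisfies (A), and $a|_{Q^n}$ determines $a^{n,0}$ site by site. Its state space is a countable product of finite sets, and hence Borel isomorphic to $[1,2]$.

\begin{proof}[Proof of Theorem~\ref{ThmExample}]
It suffices to construct, for each large $L$, a field on $[L]^d$ with values in $\F_3^d$ and a function $f$ satisfying i)--iii). We then either place independent copies in well-separated boxes or use \eqref{Stationarize}.

{\bf Step 1: The field.}
By Lemma~\ref{LemmaCode}, there are an absolute constant $\beta>0$ and a linear space $\mathcal C\subset\F_3^{\{0,\ldots,L\}}$ with the following properties:
\begin{itemize}
\item[(C1)] Distinct elements of $\mathcal C$ differ in at least $\beta L$ of the coordinates $1,\ldots,L$.
\item[(C2)] Any $\lfloor L/2\rfloor+1$ coordinates of a uniform element of $\mathcal C$ are independent and uniform.
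\end{itemize}
Consider the tree whose nodes are the words over $[L]$ of length at most $d-1$, the children of $u$ being $u1,\ldots,uL$. Give the root a uniform value $s_\emptyset\in\F_3$. Given $s_u$, choose $(s_u,s_{u1},\ldots,s_{uL})$ uniformly among the elements of $\mathcal C$ with zeroth coordinate $s_u$, independently for different nodes. By (C2), the joint law of any $L/2$ or fewer of the $s_{ui}$ does not depend on $s_u$.

To a leaf $u\in[L]^{d-1}$ we attach the \emph{wire}
\begin{align*}
W_u:=\big(\{u\}\times[L]\big)\cup\bigcup_{i=1}^{d-1}\big\{(u^{i\to t},u_i):t\in[L]\big\}\subset[L]^d,
\end{align*}
where $u^{i\to t}$ is $u$ with its $i$-th letter replaced by $t$. Each wire is connected and has at most $dL$ sites. A site $(v,h)$ lies only on the wires of $v$ and of the $v^{i\to h}$, hence on at most $d$ wires. If $u$ and $u'$ differ only in the $i$-th letter, their wires meet at $(u',u_i)$.

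Independently for each leaf, choose $(a_{x,u})_{x\in W_u}$ uniformly in $\F_3^{W_u}$ subject to $\sum_xa_{x,u}=s_u$. The variable $a_x\in\F_3^d$ lists the $a_{x,u}$ with $x\in W_u$, padded with zeros.

{\bf Step 2: Verification of (A).}
Let $U,V$ have distance greater than one. Call a leaf $u$ \emph{$U$-complete} if $W_u\subset U$, and call an inner node $U$-complete if more than $L/2$ of its children are. Let $a_U^u$ be the collection of all $a_{x,v}$ with $x\in U$ and $v$ a leaf below or equal to $u$. We prove by induction from the leaves:
\begin{itemize}
\item Given $s_u$, the collections $a_U^u$ and $a_V^u$ are independent.
\item If $u$ is not $U$-complete, the conditional law of $a_U^u$ does not depend on $s_u$; likewise for $V$.
\end{itemize}
For a leaf, any proper subfamily of $(a_{x,u})_x$ is uniform. Moreover, if $W_u\subset U\cup V$, then by connectedness $W_u$ misses one of the two sets. This proves both claims.

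Let $u$ be an inner node. Given the values of its children, the law of $a_U^u$ depends only on the values of the $U$-complete ones. The second claim thus follows from (C2).

For the first claim, suppose that $ui$ is $U$-complete and $uj$ is $V$-complete. Any two majorities in $[L]$ intersect. Descending the tree, we therefore find a word $v$ such that the leaf $uiv$ is $U$-complete and the leaf $ujv$ is $V$-complete. These leaves differ in at most one letter, so their wires meet, which is impossible. We may hence assume that no child of $u$ is $V$-complete. Given the values of the children, all the collections $a_U^{ui}$ and $a_V^{ui}$ are independent, and the law of the latter does not depend on these values. So $a_V^u$ is independent of the pair $(a_U^u,s_u)$. This proves the first claim, and at the root it proves (A).

{\bf Step 3: The function $f$.}
Let $\Sigma:=\{z\in[0,1]^{\F_3}:\sum_bz(b)\leq1\}$. Fix a smooth $\psi:\mathbb R\to[0,1]$ with $\psi=1$ on $(-\infty,\beta/8]$ and $\psi=0$ on $[\beta/4,\infty)$. For $z=(z_1,\ldots,z_L)\in\Sigma^L$, define
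\begin{align*}
\Phi(z)(b):=\sum_{\gamma\in\mathcal C:\,\gamma_0=b}\psi(t_\gamma(z)),\qquad t_\gamma(z):=\frac1L\sum_{i=1}^L\big(1-z_i(\gamma_i)\big).
\end{align*}
By (C1), we have $t_\gamma+t_{\gamma'}\geq\beta$ on $\Sigma^L$ for $\gamma\neq\gamma'$. So near any point of $\Sigma^L$, at most one $\gamma$ contributes. It follows that $\Phi$ maps $\Sigma^L$ to $\Sigma$, and that its partial derivatives of order $j$ are bounded by $C(j)L^{-j}$.

For an arbitrary configuration, let $z_u\in\Sigma$ be the indicator vector of $\sum_xa_{x,u}$ if $u$ is a leaf, and let $z_u:=\Phi(z_{u1},\ldots,z_{uL})$ otherwise. We set $f:=z_\emptyset(0)$. Almost surely each $z_u$ is the indicator vector of $s_u$, which gives i).

After a modification of $a$, the vector $z_u$ of an inner node can change only if the vectors of more than $\beta L/8$ children change. To change $f$, one must thus touch at least $(\beta L/8)^{d-1}$ wires. A box of size $\ell$ meets at most $d\ell^{d-1}$ wires. This proves iii).

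{\bf Step 4: Proof of ii).}
Write $f=\tilde f((z_u)_{u\text{ leaf}})$. For a set $T$ of leaves, let $e(T)$ be the number of edges in the union of the paths from the root to $T$. Differentiate $\tilde f$ in the variables of the leaves in $T$. Each term produced by the chain rule carries a factor $L^{-1}$ for each of these edges. As $\Sigma$ is convex, every mixed difference of $\tilde f$ in these variables is bounded by $C(d,|T|)L^{-e(T)}$.

Fix a configuration $a$ and sites $x_1,\ldots,x_k$. Let $\mathcal U$ be the set of the at most $dk$ leaves whose wires contain one of these sites. For $I\subset[k]$, let $a^I$ arise from $a$ by erasing the sites $x_i$ with $i\in I$. By M\"obius inversion,
\begin{align*}
f(a^I)=\sum_{T\subset\mathcal U}\Delta_T^I,
\end{align*}
where $\Delta_T^I$ is the mixed difference of $\tilde f$ between $z_u(a)$ and $z_u(a^I)$ in the variables $u\in T$, the other variables being kept at $z_u(a)$. If no wire of $T$ contains $x_i$, then $\Delta_T^I$ does not depend on whether $i\in I$. Such $T$ therefore cancel in $D_{x_1}\cdots D_{x_k}f(a)=\sum_I(-1)^{|I|}f(a^I)$, and we obtain
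\begin{align*}
\|D_{x_1}\cdots D_{x_k}f\|_\infty\leq C\sum_{u^1,\ldots,u^k:\ x_i\in W_{u^i}}L^{-e(\{u^1,\ldots,u^k\})}.
\end{align*}
Summing over $x_2,\ldots,x_k$ along their wires gives a factor of at most $(dL)^{k-1}$. For nonempty $T$, at most $|T|L^m$ leaves add exactly $m$ edges to $T$, where $0\leq m\leq d-1$. Hence the sums over $u^k,\ldots,u^2$ each contribute a constant. Finally, there are at most $d$ choices of $u^1$, and $e(\{u^1\})=d-1$. Altogether, $c_k(x_1;f)\leq CL^{k-1}L^{-(d-1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorFailure}]
We have $\Var f_L=\frac29$ and $\|f_L\|_{k,2}\leq CL^{k-d/2}$. For $k=1$, the function $cL^{d-1}f_L$ has bounded differences. This proves a).

For b), adjoin independent uniform signs $\xi_x$ to the field. Set $F_L:=c(L^{d/2}f_L+\sum_x\xi_x)$, with the sum taken over the box of $f_L$. For $k\leq d/2$ and small $c$, property ii) gives $\|F_L\|_{k,\infty}\leq1$. The limit law is that of a Gaussian plus an independent multiple of a centered Bernoulli variable with parameter $\frac13$. Its third cumulant is not zero.

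For c), property iii) shows that the right-hand side of \eqref{MSG} for $F=f_L$ is at most
\begin{align*}
\sum_{\ell>cL}w(\ell)\ell^{-d}(L+\ell)^d\leq C\sum_{\ell>cL}w(\ell).
\end{align*}
This tends to zero as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmGraphs}]
Write $\tau=\tau(\mathcal G)$. By the theorem of Seymour and Thomas \cite{SeymourThomas}, there is a family $\mathcal B$ of connected vertex sets, any two of which intersect or are adjacent, such that every set meeting all members of $\mathcal B$ has at least $\tau$ vertices. Let $s\in\F_2$ be uniform. Independently for each $B\in\mathcal B$, choose uniform bits $(a_{x,B})_{x\in B}$ subject to $\sum_xa_{x,B}=s$, and let $a_x:=(a_{x,B})_{B\ni x}$.

Let $U,V$ be disjoint and non-adjacent. A member of $\mathcal B$ contained in $U\cup V$ lies in $U$ or in $V$, and only one of the two cases can occur in the family. If no member lies in $V$, the bits in $V$ are uniform and independent of those in $U$. So the field belongs to our class.

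Let $F$ be the Hamming distance to the set of configurations in which all the sums vanish. Then $F=0$ if $s=0$, and $F\geq\tau$ if $s=1$. This gives the lower bound.

For the upper bound, let $v(m)$ be the supremum of $\sigma(\mathcal H)/|\mathcal H|^{1/2}$ over induced subgraphs $\mathcal H$ of $\mathcal G$ with at most $m$ vertices. Trivially $v(\tau)\leq\sqrt\tau$. Every such $\mathcal H$ has a set $S$ of at most $\tau$ vertices whose removal leaves components with at most $|\mathcal H|/2$ vertices \cite{RobertsonSeymour}. Write $F=\pi_SF+\delta_SF$. The second term is bounded by $\tau$, and the first is a function of independent components. By \eqref{Martingale} applied to these components, $v(2m)\leq v(m)+\tau/\sqrt m$. Iterating from $m=\tau$ gives $v(n)\leq5\sqrt\tau$.
\end{proof}

\section{Proof of the Result on Finitary Codings}

\begin{proof}[Proof of Theorem~\ref{ThmCoding}]
{\bf Step 1: Proof of a).}
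Let $K$ be a large integer. Independently for all $n\geq1$ and $x\in\Z^d$, declare $x+[-K^n,K^n]^d$ a \emph{cube of level $n$} with probability $K^{-nd}\log K$. Let $B_n$ be the set of sites which lie in no cube of level $n$, or lie within distance $3K^{n-1}$ of the boundary of such a cube. The sets $B_n$ are independent, and
\begin{align*}
\Prob[0\in B_n]\leq C(d)K^{-1}\log K\leq K^{-1+\varepsilon}.
\end{align*}
Put $A_0:=\emptyset$ and $A_n:=A_{n-1}\cup(\Z^d\setminus B_n)$. Then $\Prob[0\notin A_n]\leq K^{-n(1-\varepsilon)}$.

By induction, the components of $A_n$ have diameter at most $2K^n$. Indeed, this is clear for a component contained in $A_{n-1}$. Any other component contains a site in a cube of level $n$, at distance greater than $3K^{n-1}$ from its boundary. In the boundary layer of this cube, $A_n$ coincides with $A_{n-1}$, whose components are too small to cross the layer. So the component stays in the cube.

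We now define $a$ on $A_1,A_2,\ldots$ in turn. For each component $H$ of $A_n$, sample $a|_{H\setminus A_{n-1}}$ from its conditional law given $a|_{H\cap A_{n-1}}$. To do so, use a fresh uniform variable attached to the lexicographically first site of $H$, and a version of the conditional law that depends only on the translation class of $(H,H\cap A_{n-1})$. By induction and (A), given the sets $(A_m)_m$, the components of $A_n$ carry independent samples of the correct marginals, and so $a|_{A_n}$ has the correct law. The event $\{0\in A_n\}$, and $a_0$ on this event, are determined by the independent variables within distance $CK^n$. This proves a).

In the remaining steps, a coding is given and $R_x$ denotes its radius at $x$. We write $\theta:=\Prob[R>r]$.

{\bf Step 2: Proof of b).}
For $r\in\mathbb N$, consider the segment $\{0,\ldots,8r\}e_1$. Its two endpoints carry independent uniform bits $\xi$ and $\xi'$. In addition, each of its sites carries a bit $b_x$, and these are uniform subject to $\sum_xb_x=\xi\xi'$ in $\F_2$. If one site is omitted, all remaining bits are independent, so this field satisfies (A). Apply \eqref{Stationarize} to this sequence of fields.

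Given a coding and $r$, consider the corresponding segment and replace all bits at $x$ by zero whenever $R_x>r$. The modified bits violate the constraint with probability at most $(8r+1)\theta$. Let $p$ and $p'$ be the sums of the modified bits $b_x$ over $x_1\leq4r$ and over $x_1>4r$, and let $\hat\xi,\hat\xi'$ be the modified end bits.

Condition on $\zeta$ in the slab $\{3r<x_1\leq5r\}$. Then $(\hat\xi,p)$ and $(\hat\xi',p')$ are independent. The laws of $\hat\xi$ and $\hat\xi'$ are unaffected by the conditioning, so each takes each value with probability at least $\frac12-\theta$. Suppose that $\theta<\frac12$. Draw $p_0,p_1$ independently from the laws of $p$ given $\hat\xi=0,1$, and draw $p_0',p_1'$ likewise. The four equations $p_i+p_j'=ij$ add up to $0=1$, so at least one of them fails. Hence the constraint is violated with probability at least $(\frac12-\theta)^2$. Thus $(8r+1)\theta\geq(\frac12-\theta)^2$, which proves b).

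{\bf Step 3: The field in c).}
It suffices to define a field on $\Z^2$; for $d>2$ we use independent copies in parallel planes. Let $q$ be the function from Lemma~\ref{LemmaExtractor}, and consider bond percolation on $\Z^2$ with parameter $\frac12$. Given the open edges, choose bits $(b_x)$ uniformly subject to
\begin{align}
\label{Parity}
\sum_{x\in H}b_x=q(S)\qquad\text{for each finite cluster $H$ with set of open edges $S$}.
\end{align}
Let $a_x$ consist of $b_x$ and the states of the four edges at $x$. This field is stationary.

Let $U,V$ have distance greater than one. Given the edges, the bits in $U\cup V$ are uniform subject to \eqref{Parity} for the clusters contained in $U\cup V$. Each such cluster lies in $U$ or in $V$. Those in $U$ are determined by the edges incident to $U$, those in $V$ by the edges incident to $V$, and these two sets of edges are disjoint. So (A) holds.

{\bf Step 4: Proof of c).}
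Let $r$ be large, and put
\begin{align}
\label{Squares}
B:=[-22r,22r]^2,\qquad B_\pm(\rho):=(\pm10r,0)+[-\rho,\rho]^2.
\end{align}
Let $\mathcal E_0$ be the following event: each annulus $B_\pm(6r)\setminus B_\pm(5r)$ contains an open circuit around its hole, two such circuits are joined by an open path outside of the squares $B_\pm(5r)$, and $B\setminus[-20r,20r]^2$ contains a closed dual circuit around its hole. On $\mathcal E_0$, select such a pair of open circuits by a fixed rule that uses only the edges outside of the squares $B_\pm(5r)$, and let $H\subset B$ be their cluster. Let $\mathcal E_\pm$ be the event that $H$ has at least $r$ open edges in $B_\pm(2r)$.

For definiteness, let the rule prefer a pair that lies in a common open cluster of the exterior of the squares $B_\pm(5r)$ and is outermost among such pairs. If open circuits exist in both annuli and $[-17r,17r]\times[-r,r]$ has an open left-right crossing, then this crossing joins all these circuits and passes through both squares $B_\pm(2r)$. By the Russo--Seymour--Welsh theorem and Harris' inequality \cite[Chapters 2 and 11]{Grimmett}, and since the dual circuit uses disjoint edges, the event $\mathcal E:=\mathcal E_0\cap\mathcal E_+\cap\mathcal E_-$ has probability at least $c$.

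Split the open edges of $H$ into the sets $S_\pm$ of those in $B_\pm(6r)$ and the remaining set $S_0$. Split $\sum_{x\in H}b_x=\beta_0+\beta_++\beta_-$ in the same way. An edge or vertex outside the two circuits belongs to $H$ if and only if it is joined to them by an open path that does not enter their interiors. One inside a circuit belongs to $H$ if and only if it is joined to that circuit by an open path inside. Hence $\mathcal E_0$, $S_0$, and $\beta_0$ are determined by $a$ outside of $B_+(4r)\cup B_-(4r)$. Likewise, $\mathcal E_\pm$, $S_\pm$, and $\beta_\pm$ are determined by $a$ outside of $B_\mp(4r)$.

Let $\zeta_\pm$ be the restriction of $\zeta$ to $B_\pm(3r)\times\Z^{d-2}$, and let $\zeta_0$ be the rest. Let $\mathcal R_\pm$ be the event that $R_x\leq r$ for all $x\in B_\pm(4r)$, and let $\mathcal R_0$ be the same event for the remaining sites of $B$. Their intersection $\mathcal R$ has probability at least $1-Cr^2\theta$.

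The event $\mathcal E_0\cap\mathcal R_0$ is determined by $\zeta_0$, and on it so are $S_0$ and $\beta_0$. On this event, define
\begin{align*}
\varphi_\pm(S):=\E\big[\mathbf 1_{\mathcal E_\pm\cap\mathcal R_\pm}\mathbf 1_{S_\pm=S}\,(-1)^{\beta_\pm}\,\big|\,\zeta_0\big].
\end{align*}
The integrand is a function of $(\zeta_0,\zeta_\pm)$, and $\sum_S|\varphi_\pm(S)|\leq1$. It vanishes unless $R_x\leq r$ on $B_\pm(2r)$ and $r$ specified edges of $B_\pm(2r)$ are open. The latter event is determined by $\zeta_\pm$ and has probability at most $2^{-r}$. So $|\varphi_\pm|\leq2^{-r}$.

By \eqref{Parity}, the independence of $\zeta_+$ and $\zeta_-$, and Lemma~\ref{LemmaExtractor},
\begin{align*}
\Prob[\mathcal E\cap\mathcal R]
=\E\Big[\mathbf 1_{\mathcal E_0\cap\mathcal R_0}(-1)^{\beta_0}\sum_{S,S'}\varphi_+(S)\varphi_-(S')(-1)^{q(S_0\cup S\cup S')}\Big]\leq2^{-r/4}.
\end{align*}
Therefore $c-Cr^2\theta\leq2^{-r/4}$. This proves c) for large $r$, and by monotonicity for all $r$.
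\end{proof}

\appendix

\section{Two auxiliary results on random codes and random functions}

The first lemma is a Gilbert--Varshamov argument.

\begin{lemma}
\label{LemmaCode}
There is $\beta>0$ such that for all large $L$ some linear space $\mathcal C\subset\F_3^{\{0,\ldots,L\}}$ satisfies \textup{(C1)} and \textup{(C2)}.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be spanned by $m=\lceil0.97L\rceil$ independent uniform vectors. Property (C2) fails only if a nonzero vector with at most $L/2+1$ nonzero entries is orthogonal to all of them. This has probability at most $2^{L+1}2^{L/2+1}3^{-m}$, which tends to zero since $2^{3/2}<3^{0.97}$.

Property (C1) fails only if a nontrivial linear combination of these vectors has fewer than $\beta L$ nonzero entries among the coordinates $1,\ldots,L$. This has probability at most $3^{m-L}\sum_{j\leq\beta L}\binom Lj2^j$, which tends to zero for small $\beta$.
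\end{proof}

The second lemma adapts the counting argument of \cite{ChorGoldreich}. We use the squares \eqref{Squares}.

\begin{lemma}
\label{LemmaExtractor}
There is a translation-invariant function $q$ from the finite sets of edges of $\Z^2$ to $\F_2$ such that the following holds for all large $r$. Let $S_0$ be a set of edges of $B$, none of which lies in $B_+(6r)$ or $B_-(6r)$. Let $\varphi_\pm$ be real functions on the sets of edges of $B_\pm(6r)$ with $\|\varphi_\pm\|_{\ell^1}\leq1$ and $\|\varphi_\pm\|_{\ell^\infty}\leq2^{-r}$. Then
\begin{align*}
\Big|\sum_{S,S'}\varphi_+(S)\varphi_-(S')(-1)^{q(S_0\cup S\cup S')}\Big|\leq2^{-r/4}.
\end{align*}
\end{lemma}

\begin{proof}
Choose $q$ independently and uniformly on the translation classes. By bilinearity, it suffices to consider extreme points $\varphi_\pm$ of the constraint set. These take values $\pm2^{-r}$ on exactly $2^r$ sets and vanish elsewhere. There are at most $\exp(Cr^22^r)$ such triples $(S_0,\varphi_+,\varphi_-)$.

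Each translation class has at most $Cr^2$ representatives in $B$. For a fixed triple, the sum is therefore a linear combination of independent signs whose coefficients have $\ell^1$ norm at most $1$ and size at most $Cr^24^{-r}$. By Hoeffding's inequality, it exceeds $2^{-r/4}$ in absolute value with probability at most $2\exp(-cr^{-2}2^{3r/2})$. A union bound and the Borel--Cantelli lemma complete the proof.
\end{proof}

\end{document}
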